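# The Long and the Short of It: Finding Sparse Polynomials on Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the problem of computing the least number of terms of a nonzero polynomial in an ideal. The problem was recently proved undecidable over $\mathbb Q$ by means of non-reduced ideals, and the case of varieties was left open. We give an algorithm for absolutely irreducible varieties, which also handles vanishing to a prescribed order. For arbitrary varieties we determine the exact difficulty of the problem: it is Turing equivalent to the effective Mordell–Lang problem for tori, already for finite sets of points. In positive characteristic, we give an algorithm for every ideal over every finitely generated field.

## 1 Introduction

Polynomials of low degree are easy to find in an ideal, since a Gröbner basis exhibits one of least degree. Polynomials with few terms are another matter. Write $t(I)$ for the least number of terms of a nonzero element of an ideal $I$. The condition $t(I)\le 1$ can be tested by saturation, and $t(I)\le 2$ by an algorithm of Jensen, Kahle and Katthän [16]. Derksen and Masser suspected that no algorithm computes $t(I)$ in characteristic zero [8]. Boege, Hofer and Kahle confirmed this by showing that $t(I)\le 3$ is undecidable over $\mathbb Q$ [3], and Hofer extended the result to every larger threshold [15].

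These proofs use nilpotent elements to impose polynomial equations on exponents. The ideal of all polynomials vanishing on a set is radical, however, and the problem for radical ideals is left open in [3]. The positive results there cover trinomials in squarefree univariate ideals, and ideals over finite fields.

This paper establishes the following.

- $t(I)$ is computable when $I$ is the ideal of an irreducible variety over $\overline{\mathbb Q}$, or a symbolic power of such an ideal (Theorem 2). It is also computable whenever no associated prime of $I$ contains a binomial (Theorem 1), so nilpotents alone do not cause undecidability.
- Computing $t(I)$ for radical ideals is Turing equivalent to the effective Mordell–Lang problem for tori (Theorem 4). It can be done unconditionally when the components of the variety have a common point in the torus (Theorem 3).
- In positive characteristic, $t(I)$ is computable for all ideals over all finitely generated fields (Theorem 5).

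We do not decide the general radical case unconditionally. Effective Mordell–Lang is a long-standing open problem, and Theorem 4 shows that an answer to either question, positive or negative, answers the other.

Most of the work lies in the reduction from Mordell–Lang. It needs a reduced variety whose shortest polynomials form a prescribed infinite family. We build one from a union of torus cosets indexed by perfect matchings, and identify its shortest polynomials by examining a random matching.

Section 2 collects background. Section 3 treats irreducible varieties, Section 4 radical ideals, and Section 5 positive characteristic. Section 6 discusses earlier work.

## 2 Background

### 2.1 Commutative algebra

Let $K$ be a field and $L=K[x_1^{\pm1},\dots,x_n^{\pm1}]$, with $n\ge1$. Multiplication by a monomial preserves the number of terms, so $t(I)=t(IL)$. We therefore work with ideals of $L$ and subvarieties of the torus $\mathbb G_m^n$. For a subset $X$ of the torus, $t(X)$ denotes $t$ of its vanishing ideal. We put $t(0)=\infty$, and write $\|a\|$ for the maximum norm on $\mathbb Z^n$.

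The **dependence set** of $I$ is
$$D_k(I)=\{(a_1,\dots,a_k)\in(\mathbb Z^n)^k : x^{a_1},\dots,x^{a_k}\text{ are linearly dependent in }L/I\}.$$
We have $t(I)\le k$ iff $D_k(I)$ contains a tuple with pairwise distinct entries. In particular, extending the field does not change $t(I)$. Any nonzero generator bounds $t(I)$, so computing $t(I)$ amounts to deciding $t(I)\le k$ for all $k$.

In Sections 3 and 4 the field is $K=\overline{\mathbb Q}\subseteq\mathbb C$, and "prime" and "irreducible" refer to this field. Ideals over number fields are first extended to $K$, which preserves being radical. Primary decomposition, elimination and contraction are effective [13].

For an irreducible variety $V$, let $\Lambda_V$ be the lattice of all $a$ such that $x^a$ is constant on $V$. We call $V$ and its prime ideal **free** if $\Lambda_V=0$, that is, if the ideal contains no binomial.

A vector $a$ lies in $\Lambda_V$ iff $\sum_i a_i\,dx_i/x_i$ vanishes on $V$. Equivalently, $a$ is in the row space over $K(V)$ of the matrix $(x_i\,\partial g/\partial x_i)$, where $g$ ranges over generators of the ideal of $V$. Hence $\Lambda_V$ is saturated and can be computed by linear algebra. A monomial change of coordinates then gives
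$$V=\{p\}\times W,\qquad x^a|_V=p^{a'}y^{a''}, \tag{1}$$
where $W$ is free, $y$ denotes its coordinates, and $a\mapsto(a',a'')$ is an isomorphism of lattices.

We use the following description of primary ideals [18, 6]. Given a $P$-primary ideal $Q$ of $K[x_1,\dots,x_n]$, one can compute finitely many linear differential operators with polynomial coefficients, called **Noetherian operators**, such that $f\in Q$ iff each of them maps $f$ into $P$.

### 2.2 Unit equations

A **unit equation** in an unknown $z\in\mathbb Z^m$ has the form
$$\alpha_1\gamma_1^z+\dots+\alpha_r\gamma_r^z=0,\qquad \alpha_i\in\overline{\mathbb Q}^\times,\quad \gamma_i\in(\overline{\mathbb Q}^\times)^m .$$
An affine equation $\ell(z)=0$ with integer coefficients is equivalent to the unit equation $2^{\ell(z)}-1=0$.

Laurent's theorem [17] implies that the solution set of a system of unit equations is a finite union of cosets of subgroups of $\mathbb Z^m$. The **effective Mordell–Lang problem** for tori asks for an algorithm that computes these cosets. No effective bound is known for the solutions of a general equation with four terms [11].

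Over function fields there is such a bound.

**Theorem** (Brownawell and Masser [4]). *Let $C$ be a smooth complex projective curve of genus $g$, and $S\subseteq C$ a finite set. Let $u_1,\dots,u_k$ be nonzero rational functions without zeros or poles outside $S$. If $u_1+\dots+u_k=0$ and no nonempty proper subsum vanishes, then for all $i,j$,*
$$\deg(u_i/u_j)\le\binom{k-1}{2}\bigl(|S|+\max(0,2g-2)\bigr).$$

## 3 Irreducible Varieties

This section shows that a shortest polynomial on a free variety has its exponents close together. Section 3.1 proves this for reduced varieties, and Section 3.2 extends it to multiplicities.

### 3.1 Relations among monomials

For a free variety $V\subseteq\mathbb G_m^n$ whose closure in $\mathbb P^n$ has degree $\delta$, define
$$R(V,k)=n!\,\delta^n\,k^2(\delta+n+1).$$
For a point in the zero-dimensional torus, put $R=0$.

**Lemma 1** (Diameter). *Let $V$ be free. Suppose that $c_1x^{a_1}+\dots+c_kx^{a_k}$ vanishes on $V$ and that no nonempty proper subsum does. Then $\|a_i-a_j\|\le R(V,k)$ for all $i,j$. The $a_i$ need not be distinct.*

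*Proof.* We may assume $k\ge2$ and $n\ge1$. Then all $c_i$ are nonzero, and $d=\dim V\ge1$. Work over $\mathbb C$. By Bertini's theorem, a general linear space of codimension $d-1$ cuts the closure of $V$ in an irreducible curve of degree $\delta$ that meets the torus.

A general such section passes through a general pair of points of $V$. So a given nonconstant function stays nonconstant on it, and a given nonzero function stays nonzero. As $\mathbb C$ is uncountable, we can choose the section so that no $x^a$ with $a\ne0$ is constant on it and no nonempty proper subsum vanishes on it.

Let $C$ be its normalization, and $S$ the set of points above the $n+1$ coordinate hyperplanes. Then $|S|\le(n+1)\delta$ and $2g-2\le\delta^2$. For $a=a_i-a_j$, the Brownawell–Masser theorem gives
$$\deg x^a\le B:=k^2\delta(\delta+n+1).$$

For $q\in S$, put $\nu_q=(\operatorname{ord}_qx_1,\dots,\operatorname{ord}_qx_n)$. Then $\|\nu_q\|\le\delta$ and $|\langle a,\nu_q\rangle|\le B$. The $\nu_q$ span $\mathbb Q^n$, because a monomial without zeros or poles on $C$ is constant. Cramer's rule, applied to $n$ independent vectors $\nu_q$, gives $\|a\|\le n!\,\delta^{n-1}B$. ∎

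### 3.2 Multiplicities

Join two terms of a polynomial $f$ when their exponents are at distance at most $r$. The sums over the connected components of this graph are the **$r$-clusters** of $f$.

**Lemma 2** (Separation). *Let $Q$ be a primary ideal whose radical is free. From $Q$ and $k$ one can compute $r$ such that, whenever $f\in Q$ has at most $k$ terms, every $r$-cluster of $f$ lies in $Q$.*

*Proof.* Let $V$ be the variety of $Q$. After multiplying by a monomial, we may assume that $f$ is an ordinary polynomial. Compute Noetherian operators for $Q\cap K[x_1,\dots,x_n]$. There is a finite set $E\subseteq\mathbb Z^n$ such that each operator sends every $x^a$ to a linear combination of the $x^{a+b}$ with $b\in E$. Put
$$R=R(V,k|E|),\qquad r=R+2\max_{b\in E}\|b\|.$$

Let $f_1,\dots,f_h$ be the $r$-clusters of $f$, and let $\partial$ be one of the operators. For $i\ne j$, every exponent of $\partial f_i$ is at distance more than $R$ from every exponent of $\partial f_j$.

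The polynomial $\partial f$ has at most $k|E|$ terms and vanishes on $V$. Partition its terms into minimal vanishing subsums. By Lemma 1, each of these lies within a single $\partial f_i$. Thus every $\partial f_i$ vanishes on $V$. This holds for all the operators, so $f_i\in Q$. ∎

**Example.** The line $1+x+y=0$ is free. For large $N$, the polynomial $(1+x+y)(1+x^N)$ has two clusters, and each vanishes on the line. The line $x=1$ is not free. There $x^N-1$ vanishes although neither of its terms does.

**Theorem 1** (Free ideals). *There is an algorithm that computes $t(I)$ for ideals $I\subseteq L$ all of whose associated primes are free.*

*Proof.* Fix $k$. Apply Lemma 2 to each primary component of $I$, and take the largest $r$. Increasing $r$ only merges clusters, so every $r$-cluster of an element of $I$ with at most $k$ terms lies in $I$.

If $t(I)\le k$, a shortest element is therefore a single cluster. After a shift, its exponents lie in $[0,(k-1)r]^n$. So it suffices to test the finitely many sets of at most $k$ monomials in this box for linear dependence modulo $I$. ∎

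**Theorem 2** (Irreducible varieties). *Given a prime ideal $P\subseteq L$ and $m\ge1$, one can compute $t(P^{(m)})$. Here $P^{(m)}$ is the ideal of polynomials that vanish to order at least $m$ along the variety of $P$.*

*Proof.* The ideal $P^{(m)}$ is the $P$-primary component of $P^m$. If $P$ is free, Theorem 1 applies.

Otherwise $P$ contains some $x^a-c$, and we claim that $t(P^{(m)})=m+1$. The polynomial $(x^a-c)^m$ gives the upper bound. For the lower bound, take a nonzero $f\in P^{(m)}$ and shift it so that it has a constant term. It is not constant, so some $x_i\,\partial f/\partial x_i$ is nonzero. This polynomial has fewer terms than $f$ and lies in $P^{(m-1)}$. The claim follows by induction from $t(P^{(0)})=t(L)=1$. ∎

## 4 Radical Ideals

On a reducible variety, a monomial can take different constant values on different components. Section 4.1 shows that this leads to unit equations and to nothing harder. Sections 4.2 and 4.3 show that every system of unit equations arises in this way. Section 4.4 combines the two directions.

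### 4.1 From short polynomials to unit equations

**Lemma 3** (Patterns). *Given a radical ideal $I$ and a number $k$, one can compute finitely many systems of unit equations whose solution sets have union $D_k(I)$.*

*Proof.* Let $V$ be a component of the variety of $I$, written as in (1). A *pattern* for $V$ is a partition of $\{1,\dots,k\}$ into blocks, together with integer vectors $o_1,\dots,o_k$ of norm at most $R(W,k)$. There are finitely many patterns.

The sum $\sum_ic_ix^{a_i}$ vanishes on $V$ iff there is a pattern such that

1. $a_i''-o_i$ is constant on each block, and
2. $\sum_{i\in B}c_i\,p^{a_i'}y^{o_i}$ vanishes on $W$ for each block $B$.

These conditions are clearly sufficient. For necessity, partition the indices into minimal sets with vanishing subsum, and apply Lemma 1 on $W$.

Now fix one pattern for each component. The conditions of the first kind are affine equations in $a=(a_1,\dots,a_k)$. Taking normal forms on the varieties $W$ turns those of the second kind into a linear system $M(a)c=0$. Each entry in column $i$ of $M(a)$ is a constant times $p^{a_i'}$, for the point $p$ of some component. A nonzero solution $c$ exists iff all $k\times k$ minors of $M(a)$ vanish, and these conditions are unit equations in $a$. ∎

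**Example.** On $\{1,2,3\}\subseteq\mathbb G_m$, the monomials $1,x^a,x^b$ are dependent iff $(2^a-1)(3^b-1)=(2^b-1)(3^a-1)$.

**Theorem 3** (Common point). *There is an algorithm that computes $t(I)$ for radical ideals whose non-free components have a common point in the torus.*

*Proof.* Compute such a point and rescale the variables so that it becomes $(1,\dots,1)$. This does not change $t(I)$. Every point $p$ in the proof of Lemma 3 now has all coordinates equal to $1$, so the matrices $M(a)$ are constant. Hence $D_k(I)$ is a computable finite union of solution sets of affine systems. Presburger arithmetic decides whether it contains a tuple with distinct entries. ∎

### 4.2 Power sums

For the converse we need lower bounds on numbers of terms. The first is essentially [15, Lemma 2.1].

**Lemma 4** (Counting). *Let $f(x,y)\ne0$ be a Laurent polynomial in two groups of variables.*

1. *If $f$ vanishes whenever $x\in X$, then at least $t(X)$ distinct monomials in $x$ occur in $f$.*
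2. *If $f$ also vanishes whenever $y\in Y$, then $f$ has at least $t(X)\,t(Y)$ terms.*

*In particular, suppose that a nonzero polynomial vanishes whenever any one of $r$ disjoint groups of variables is set to $1$. Then it has at least $2^r$ terms.*

*Proof.* For (1), specialize $y$ so that $f$ remains nonzero. For (2), the coefficient of each monomial in $x$ vanishes on $Y$. The last claim follows by induction, since a nonempty set has $t\ge2$. ∎

Fix $m$, and let $T=\mathbb G_m^{1+m}$. We write exponent vectors on $T$ as $v=(v_0,z)$ with $z\in\mathbb Z^m$. Put $\iota=(-1,1,\dots,1)\in T$.

For an index set $A$ of even size, let $x_j\in T$ ($j\in A$) be the coordinates on $T^A$. For each perfect matching $\mu$ of $A$, define
$$Z_\mu=\{x\in T^A: x_{\mu(j)}=\iota\,x_j\text{ for all }j\},\qquad Z_A=\bigcup_\mu Z_\mu .$$
The **power sum** $\pi_{A,v}=\sum_{j\in A}x_j^{\,v}$ vanishes on $Z_A$ when $v_0$ is odd, because its terms cancel in pairs.

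**Lemma 5** (Power sums). *Let $s=|A|$ be even and at least $12$. A nonzero polynomial vanishing on $Z_A$ has at least $s$ terms. If it has exactly $s$ terms, it is a scalar times a monomial times $\pi_{A,v}$, with $v_0$ odd.*

*Proof.* Say that $\mu$ *kills* a vector $d\in(\mathbb Z^{1+m})^A$ if $d_j+d_{\mu(j)}=0$ for all $j$. Two monomials are proportional on $Z_\mu$ iff $\mu$ kills the difference of their exponents. Let $f\ne0$ vanish on $Z_A$, and let $a$ be one of its exponents. For every $\mu$, there must be another exponent $b$ of $f$ such that $\mu$ kills $b-a$.

We first bound the probability that a uniformly random matching kills a given $d\ne0$. Such a matching must pair each position holding a nonzero vector $v$ with a position holding $-v$. So $d$ has an even number $2h$ of nonzero positions, and these can be matched in at most $h!$ ways. The probability is therefore at most
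$$p_h=\frac{h!\,(s-2h-1)!!}{(s-1)!!}=\prod_{i=1}^h\frac{i}{s-2i+1}.$$

We have $p_1=1/(s-1)$. The factors increase with $i$, so the maximum of $p_h$ over $2\le h\le s/2$ is attained at an endpoint. Clearly $p_2<p_1$. The inequality $p_{s/2}<p_1$ says that $(s/2)!<(s-3)!!$. This holds for $s=12$, where it reads $720<945$, and for larger even $s$ by induction. Thus the probability is at most $1/(s-1)$, with equality only if $d$ has exactly two nonzero positions. It follows that $f$ has at least $s-1$ exponents besides $a$.

Suppose that $f$ has exactly $s$ terms. Then equality holds throughout, for every choice of $a$. So any two exponents differ in exactly two positions, by opposite vectors.

Fix $a$. Each other exponent determines an edge, namely the pair of positions where it differs from $a$. The $s-1$ events "$\mu$ contains this edge" cover all matchings and have total probability $1$, so they are disjoint. The edges are therefore distinct and pairwise intersecting. There are more than three of them, so they form a star, with some center $j$.

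Hence for each $l\ne j$ there is an exponent obtained from $a$ by adding some $v_l\ne0$ in position $l$ and subtracting it in position $j$. Two such exponents differ in only two positions, so all the $v_l$ equal a common vector $v$. Up to a monomial factor, $f=\sum_{l\in A}c_lx_l^{\,v}$.

Restricting to a matching that pairs $l$ with $l'$ gives $c_l+(-1)^{v_0}c_{l'}=0$. If $v_0$ were even, three indices would force $c_l=0$. So $v_0$ is odd and all the $c_l$ are equal. ∎

### 4.3 From unit equations to short polynomials

Consider a system of unit equations in $z\in\mathbb Z^m$, together with affine forms $\ell_1,\dots,\ell_r$ with integer coefficients. Call $z$ **admissible** if it solves the system and every $\ell_i(z)$ is nonzero. We construct a set $X$ and a number $k$ such that $t(X)\le k$ iff an admissible $z$ exists.

Adding copies of the constant form $1$, assume that $r$ is even and positive. Put $N=2^r$. Choose an even $s\ge12$ that exceeds $2N$ and the number of terms of each equation. Take disjoint index sets $A$ and $B$ of size $s$, and put $k=2sN$. The variables are $x_A\in T^A$, $x_B\in T^B$ and $u,u'\in\mathbb G_m^r$. Let $U\subseteq\mathbb G_m^r$ be the set of points having some coordinate equal to $1$.

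For $z\in\mathbb Z^m$, define
$$H_z(u)=\prod_{i=1}^r\bigl(u_i^{\ell_i(z)}-u_i^{-\ell_i(z)}\bigr),\qquad G_z(u)=\prod_{i=1}^r\bigl(u_i^{\ell_i(z)}+u_i^{-\ell_i(z)}\bigr).$$
Then $H_z$ vanishes on $U$, and
$$H_z(u^{-1})=H_z(u),\qquad H_z(u^2)=G_z(u)H_z(u).$$
The polynomial that will represent $z$ is
$$F_z=\pi_{A,(1,z)}\,H_z(u)+\pi_{B,(1,z)}\,H_z(u').$$
It has $k$ terms if all $\ell_i(z)$ are nonzero, and is zero otherwise.

At the point $(\alpha_j,\gamma_j)_{j\in A}$ of $T^A$, the power sum $\pi_{A,(1,z)}$ takes the value $\sum_j\alpha_j\gamma_j^z$. We say that the point **encodes** this sum. A nonempty sum with fewer than $s$ terms can be encoded by repeatedly splitting a term into two halves. We use the following points.

- $\Gamma\subseteq T^A$ contains, for each equation, a point encoding its left-hand side.
- $\zeta\in T^A$ has first coordinates $3,-1,-1,-1,1,-1,\dots,1,-1$, and all other coordinates $1$. For odd $v_0$, we have $\pi_{A,v}(\zeta)=3^{v_0}-3$.
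- $\xi(u)\in T^A$ encodes $G_z(u)$, expanded into $N$ terms. Its coordinates are constant multiples of monomials in $u$.
- $\eta\in T^B$ encodes the constant $-1$.

Let $X$ be the union of the following four sets. Variables that are not mentioned are unconstrained.

| Set | Conditions |
|---|---|
| $X_1$ | $(x_A,x_B)\in Z_{A\cup B}$, and $u'=u$ or $u'=u^{-1}$ |
| $X_2$ | ($x_A\in Z_A$ or $u\in U$) and ($x_B\in Z_B$ or $u'\in U$) |
| $X_3$ | $x_A\in\Gamma\cup\{\zeta\}$ and $x_B\in Z_B$ |
| $X_4$ | $x_A=\xi(u)$, $x_B=\eta$ and $u'=u^2$ |

The first two sets determine the shape of a short polynomial. The third imposes the equations, and the fourth the conditions $\ell_i(z)\ne0$. Leading coefficients below refer to the lexicographic order.

**Lemma 6** (Shape). *Let $f\ne0$ have at most $k$ terms and vanish on $X_1\cup X_2$. Then, up to a monomial factor,*
$$f=\pi_{A,v}\;u'^{\,\alpha}\varphi(u)+\pi_{B,v}\;u^{\beta}\psi(u'),$$
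*where $v_0$ is odd, $\alpha,\beta\in\mathbb Z^r$, and $\varphi,\psi$ are nonzero polynomials with the same leading coefficient.*

*Proof.* *Step 1: $f$ does not vanish identically on both $\{u'=u\}$ and $\{u'=u^{-1}\}$.*

Suppose that it does. If $f$ vanished on both $\{x_A\in Z_A\}$ and $\{x_B\in Z_B\}$, it would have at least $s^2>k$ terms, by Lemmas 4 and 5. By symmetry, we may therefore specialize $x_B$ to a point of $Z_B$ and obtain a nonzero polynomial $f_1(x_A,u,u')$.

Because $f$ vanishes on $X_2$, the polynomial $f_1$ vanishes when $x_A\in Z_A$ and when $u\in U$. So at least $s$ monomials in $x_A$ occur in $f_1$. Let $q(u,u')$ be the coefficient of one of them. It vanishes when $u\in U$, and when $u'=u^{\pm1}$.

At least three monomials in $u'$ occur in $q$. Indeed, $q_1(u)u'^{\,b}$ is nonzero at $u'=u$. And if $q_1(u)u'^{\,b}+q_2(u)u'^{\,c}$ vanishes at both $u'=u$ and $u'=u^{-1}$, then $u^{c-b}=-q_1/q_2=u^{b-c}$, so $b=c$.

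The coefficient of each of these monomials vanishes on $U$, and so has at least $N$ terms. Thus $f_1$ has at least $3sN>k$ terms, a contradiction.

*Step 2: the monomials in $x=(x_A,x_B)$.*

By Step 1, some specialization of $(u,u')$ with $u'=u^{\pm1}$ leaves $f$ nonzero. The resulting polynomial in $x$ vanishes on $Z_{A\cup B}$, so it has at least $2s$ terms.

On the other hand, the coefficient in $f$ of each monomial in $x$ vanishes on $U\times U$. In particular it vanishes when $u_i=u_i'=1$ for some $i$, so it has at least $N$ terms. Since $k=2sN$, exactly $2s$ monomials in $x$ occur, and each coefficient has exactly $N$ terms. Lemma 5, applied to the specialization, shows that up to a monomial factor
$$f=\sum_{j\in A\cup B}x_j^{\,v}\,q_j(u,u'),\qquad v_0\text{ odd}.$$

*Step 3: the coefficients.*

Since $f$ vanishes on $Z_A\times Z_B$ for all $u,u'$, we have $q_j=q_l$ whenever $j$ and $l$ lie in the same index set. Write $q_A$ and $q_B$ for the two values.

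Taking $x_B\in Z_B$ and $u\in U$ shows that $q_A$ vanishes when $u\in U$. So the coefficient in $q_A$ of each monomial in $u'$ has at least $N$ terms. As $q_A$ has only $N$ terms, $q_A=u'^{\,\alpha}\varphi(u)$. Likewise $q_B=u^\beta\psi(u')$.

Finally, restrict to $u'=u$ and to a matching that pairs an element of $A$ with an element of $B$. This gives $u^\alpha\varphi(u)=u^\beta\psi(u)$, so the leading coefficients agree. ∎

**Lemma 7** (Reduction). *One can compute a zero-dimensional radical ideal $I$ over $\mathbb Q$ such that $t(I)\le k$ iff an admissible $z$ exists.*

*Proof.* Let $z$ be admissible. Then $F_z$ has $k$ terms, and it vanishes on $X_1$, $X_2$ and $X_3$ by construction. On $X_4$ it equals $G_z(u)H_z(u)-H_z(u^2)=0$.

Conversely, let $f\ne0$ vanish on $X$ and have at most $k$ terms. Write it as in Lemma 6, with $v=(v_0,z)$. Vanishing on $X_3$ says that $\pi_{A,v}$ vanishes at $\zeta$ and on $\Gamma$. Hence $v_0=1$, and $z$ solves the system. Vanishing on $X_4$ now says that
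$$G_z(u)\,u^{2\alpha}\varphi(u)=u^\beta\psi(u^2).$$
Comparing leading coefficients shows that $G_z$ has leading coefficient $1$. That coefficient is $2^e$, where $e$ is the number of indices $i$ with $\ell_i(z)=0$. So $z$ is admissible.

It remains to pass to a finite set. The set $X$ is a finite union of images of tori, under maps whose coordinates are constant multiples of monomials. Pulling back along such a map does not increase the number of terms.

In each parameter torus, let $\tau=(2,3,5,\dots)$ be a point with distinct prime coordinates. Distinct monomials take distinct values at $\tau$. By the Vandermonde determinant, a polynomial with at most $k$ terms that vanishes at $\tau^0,\dots,\tau^{k-1}$ is zero. The images of these points thus form a finite set $X_0\subseteq X$ on which the same polynomials with at most $k$ terms vanish as on $X$.

Let $I$ be the ideal of $X_0$ and all its Galois conjugates. It is radical, zero-dimensional and defined over $\mathbb Q$. For admissible $z$, the polynomial $F_z$ has rational coefficients, so it vanishes on the conjugates too. ∎

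### 4.4 The equivalence

**Theorem 4** (Equivalence). *The following problems are Turing equivalent:*

1. *computing $t(I)$ for radical ideals over $\overline{\mathbb Q}$;*
2. *computing $t(I)$ for zero-dimensional radical ideals over $\mathbb Q$;*
3. *the effective Mordell–Lang problem for tori.*

*Proof.* Problem (2) is a special case of (1). With an oracle for (3), Lemma 3 expresses $D_k(I)$ as a finite union of cosets. Presburger arithmetic then decides whether this union contains a tuple with distinct entries. So (1) reduces to (3).

Now suppose that we have an oracle for (2). By Lemma 7, we can decide the existence of admissible solutions. Given a system with solution set $\Sigma$, enumerate all finite unions $\Delta$ of cosets, and test whether $\Delta=\Sigma$ as follows.

- *Testing $\Delta\subseteq\Sigma$.* Parametrize each coset and substitute into the equations. Distinct characters are linearly independent, so an equation holds identically iff the coefficients belonging to each base sum to zero.
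- *Testing $\Sigma\subseteq\Delta$.* Each coset is defined by affine equations and congruences. Fix a common modulus and parametrize each residue class. On such a class, the complement of $\Delta$ is a finite union of sets of the form $\{\ell_1\ne0,\dots,\ell_r\ne0\}$. The oracle decides whether $\Sigma$ meets any of them.

By Laurent's theorem, the search terminates. ∎

A fixed threshold already captures open cases. Take $|A|=12$ and the set $Z_A\cup\Gamma\cup\{\zeta\}$, made finite as in Lemma 7. By Lemma 5, an algorithm deciding $t(I)\le12$ for finite point sets would decide the solvability of every system of unit equations with at most twelve terms per equation.

## 5 Positive Characteristic

Lemma 1 fails in characteristic $p$, since $1+x^{p^e}+y^{p^e}$ vanishes on the line $1+x+y=0$ for every $e$. We use the following result instead.

**Theorem** (Dong and Shafrir [9]). *Let $M$ be a finitely presented module over $\mathbb F_p[X_1^{\pm1},\dots,X_d^{\pm1}]$, and let $m_0,\dots,m_r\in M$. The set of $(b_1,\dots,b_r)\in(\mathbb Z^d)^r$ with $\sum_iX^{b_i}m_i=m_0$ is effectively $p$-normal.*

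We need only one consequence of $p$-normality: one can compute a formula defining this set in Presburger arithmetic extended with a predicate for the powers of $p$. That theory is decidable [5].

Over a finite field, one can apply this theorem to each possible vector of coefficients in turn [3]. Over an infinite field, we eliminate the coefficients instead.

**Theorem 5** (Positive characteristic). *There is an algorithm that computes $t(I)$ for every ideal $I\subseteq L$, where $K$ is given as the fraction field of a finitely presented domain over $\mathbb F_p$.*

*Proof.* Vectors $e_1,\dots,e_k$ over any field are linearly dependent iff
$$\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(k)}=0 .$$
Indeed, the expression is multilinear and alternating, and for independent vectors its summands are independent.

The $k$-th tensor power of $L/I$ over $K$ is $K[X^{\pm1}]/I_k$. Here $X$ consists of $k$ copies of the variables, and $I_k$ is generated by the $k$ copies of $I$. Compute $J=I_k\cap\mathbb F_p[X^{\pm1}]$ by contraction and elimination. Then $(a_1,\dots,a_k)\in D_k(I)$ iff
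$$\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,X^{(a_{\sigma(1)},\dots,a_{\sigma(k)})}=0\quad\text{in }\mathbb F_p[X^{\pm1}]/J .$$

Apply the theorem of Dong and Shafrir with one unknown $b_\sigma$ for each permutation. Then add the linear conditions $b_\sigma=(a_{\sigma(1)},\dots,a_{\sigma(k)})$ and $a_i\ne a_j$ for $i\ne j$. The existential closure is a sentence of a decidable theory, and it is true iff $t(I)\le k$. ∎

## 6 Related Work

**Short polynomials in ideals.** The closest works are those of Boege, Hofer and Kahle [3] and Hofer [15]. Storing an unknown integer vector in the exponents of a short polynomial is their idea. They control the shape of that polynomial with non-reduced ideals, whereas Lemmas 5 and 6 do so with a reduced variety. Their undecidable instances are non-reduced and supported at points, so they fall outside both Theorem 1 and Theorem 4. Theorem 5 extends [3, Proposition 6.2] beyond finite fields. Draisma, Kahle and Wiersig [10] determine the shortest polynomials on particular varieties of matrices of bounded rank.

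**Sparse multiples.** In one variable, the problem is to find a sparse multiple of a given polynomial. Giesbrecht, Roche and Tilak [14] solve it for binomials, and for more terms under a height bound and a condition on cyclotomic factors. The bounds of Bilu and Luca [2] handle trinomial multiples of squarefree polynomials. Our reduction uses many variables and says nothing about the hardness of the univariate case. The lower bound in Theorem 2 is the classical argument of Hajós (see [15, Lemma 2.2]). The evaluation points in Lemma 7 are those of Ben-Or and Tiwari's interpolation algorithm [1].

**Unit equations.** Lemma 1 is a direct application of Brownawell and Masser's theorem [4], and the case $m=1$ of Theorem 2 is a short step from it. Hofer [15] uses their Wronskian method for a particular family of relations. Evertse and Zannier [12] study linear dependence among elements of a multiplicative group in a function field. The principle that widely separated groups of terms must vanish separately also appears in Schmidt and Ward's work on mixing [19]. Lemma 2 makes it effective for primary ideals through Noetherian operators. In positive characteristic, effective results over fields are due to Derksen and Masser [7], and Dong and Shafrir [9] extended them to modules.
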